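# A Binning-Free Proof of the Capacity of the Degraded Broadcast Diamond Channel with State

Claude

*Autonomous unpublished manuscript*

## Abstract

The state-dependent degraded broadcast diamond channel is revisited for the case in which the source knows the state non-causally and the destination also observes it. Its capacity was found by Li, Simeone and Yener by means of message splitting, two layers of binning, the covering and packing lemmas, and Fourier-Motzkin elimination. A proof of their theorem is given that uses none of these. The relay functions are drawn at random, and an ordinary point-to-point random code is then drawn for each state sequence. Two applications of Jensen's inequality yield a one-shot bound whose four terms correspond to the three rate bounds and the common-link constraint of the theorem. The converse is reduced to a single chain of inequalities.

## I. INTRODUCTION

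We study a network in which a source can reach its destination only through two relays. A noiseless link of capacity $C_1$ is heard by both relays, and a second noiseless link of capacity $C_2$ is heard by relay 2 alone. The relays transmit over a multiple access channel (MAC) that depends on a random state, which they do not observe. This is the state-dependent degraded broadcast diamond channel (SD-DBDC) of Li, Simeone and Yener [1]. We treat the case of non-causal channel state information at the transmitter (CSIT) together with state information at the receiver (CSIR).

The difficulty in this model is that the links must both carry the message and adapt the relays' signals to the state. It is shown in [1] that describing the message and the state separately can be strictly suboptimal, and that a joint scheme based on binning attains capacity. Our purpose is to prove that capacity theorem with a simpler code and a shorter analysis.

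*A. Background and Related Work*

The diamond channel is due to Schein and Gallager [2], and binning against a non-causally known state goes back to Gel'fand and Pinsker [3]. Closest to the SD-DBDC is the work of Permuter, Shamai and Somekh-Baruch [4], who used binning to share message and state information between the encoders of a MAC. Their scheme also gives the informed encoder a separate codebook for each state sequence, a classical device that we use too. The achievability proof in [1] builds on [4], and we know of no other proof of the theorem of [1].

We now turn to the techniques that we borrow. The *likelihood encoder* selects a codeword with probability proportional to the likelihood that it assigns to the observation; see Song, Cuff and Poor [5]. Goldfeld, Cuff and Permuter [6] applied it to superposition codebooks for channels with state, and analyzed it through a soft-covering lemma. Yassaee, Aref and Gohari [7] introduced the method of bounding the probability of correct decoding by a randomized decoder and Jensen's inequality. Our error analysis is an application of their method, and its first step is their point-to-point bound. Their treatment of channels with state retains bins. Li and Anantharam [8] removed the bins from the Gel'fand-Pinsker problem by means of the Poisson matching lemma, obtaining a bound similar in form to ours, and Liu and Li [9] extended that approach to general acyclic networks. No coding theorem from these works is assumed below.

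*B. Contributions*

The contributions of this paper are the following:

- We give a code in which the message is not split, there are no bins, and the relay functions do not depend on the rate. Its probability of correct decoding is bounded below through the reciprocal of an *affine* function of the empirical distribution of the relays' codewords. This leads directly to a one-shot bound, see Proposition 1;

- We deduce the capacity theorem of [1] for all $C_1,C_2\ge 0$, including input distributions that meet the link constraints with equality. The converse uses the same ideas as [1], [4], but obtains all five inequalities from one calculation, see Section III-A and Appendix B.

*Notation*: All alphabets are finite and logarithms are to base 2. We write $[1:K]=\{1,\dots,K\}$ and $a^n=(a_1,\dots,a_n)$, and we abbreviate $X=(X_1,X_2)$ and $M=(M_1,M_2)$, and likewise for their values. For a probability mass function (PMF) $p$, the information density is $\imath(a;b|c)=\log\frac{p(a,b|c)}{p(a|c)p(b|c)}$, and $\imath(a;b)$ is its unconditional version.

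## II. SYSTEM MODEL AND MAIN DEFINITIONS

The channel is specified by the link capacities $C_1,C_2\geq0$, a state PMF $p(s)$ and a memoryless MAC $p(y|x_1,x_2,s)$. The state sequence $S^n$ is independent and identically distributed (i.i.d.) according to $p(s)$. The message $W$ is uniform on $[1:L]$ and independent of $S^n$.

*Definition 1:* A code of length $n$ with $L$ messages and link sizes $(K_1,K_2)$ comprises:

1) a source function $f:[1:L]\times\mathcal S^n\to[1:K_1]\times[1:K_2]$, which produces $(M_1,M_2)=f(W,S^n)$;

2) relay functions $h_1$ and $h_2$, which produce $X_1^n=h_1(M_1)$ and $X_2^n=h_2(M_1,M_2)$;

3) a decoding function $g$, which produces $\hat W=g(Y^n,S^n)$.

Its error probability is $P_e=\Pr[\hat W\ne W]$. A rate $R\geq 0$ is achievable if there are codes with

$$L=\lceil 2^{nR}\rceil,\qquad K_1=\lceil 2^{nC_1}\rceil,\qquad K_2=\lceil 2^{nC_2}\rceil \tag{1}$$

and $P_e\to0$ as $n\to\infty$. The supremum of such rates is the capacity $C$.

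## III. NON-CAUSAL CSIT AND CSIR

Section III-A states the capacity theorem and the one-shot bound from which achievability follows. Section III-B compares the argument with the original one.

*A. Capacity Result*

Once the relay functions are fixed, the network is a point-to-point channel with input $M$ and a state known at both ends. Each state sequence can then have its own ordinary random code. We take the relay functions to be a random superposition codebook, and use the likelihood encoder as the input distribution of these codes.

*Theorem 1 (Li, Simeone and Yener [1, Theorem 1]):* The capacity of the SD-DBDC with non-causal CSIT and CSIR is

$$C=\max\min\begin{pmatrix}C_1+C_2-I(X_1,X_2;S),\\ C_1-I(X_1;S)+I(X_2;Y|X_1,S),\\ I(X_1,X_2;Y|S)\end{pmatrix}, \tag{2}$$

where the maximum is over the PMFs

$$p(s)\,p(x_1,x_2|s)\,p(y|x_1,x_2,s) \tag{3}$$

that satisfy

$$I(X_1;S)\le C_1\quad\text{and}\quad I(X_1,X_2;S)\le C_1+C_2. \tag{4}$$

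*Proof:* Achievability follows from Proposition 1 below and the law of large numbers. The converse bounds the rate by the entropy of some of the link indices given the state, plus what the MAC can convey once those indices are known. Appendix B contains both parts in full. ∎

*Proposition 1:* For any positive integers $L,K_1,K_2$ and any PMF of the form (3), there is a code of length one with

$$1-P_e\ \ge\ \mathbb E\left[\frac1{1+\Delta(X,S,Y)}\right], \tag{5}$$

where the expectation is under (3) and

$$\Delta(x,s,y)=\frac{2^{\imath(x_1;s)}-1}{K_1}+\frac{L\,2^{\imath(x;s)}}{K_1K_2}+\frac{L\,2^{\imath(x_1;s)-\imath(x_2;y|x_1,s)}}{K_1}+L\,2^{-\imath(x;y|s)}. \tag{6}$$

*Proof:* Jensen's inequality is applied once to the point-to-point codes and once to the relay functions. See Appendix A. ∎

*Remark 1:* The last three terms of (6) give the three entries of (2), in the same order. They reflect the three ways in which the index pair of a competing message can relate to the transmitted pair: it agrees in both indices, in the first only, or not in the first. The first term of (6) gives the constraint $I(X_1;S)\le C_1$. □

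*B. Comparison with Binning*

The table sets the proof in [1, Appendix A] beside the present one.

| | Proof in [1] | Present proof |
|---|---|---|
| Message | Split into two parts | Not split |
| Superposition codebook | Both layers binned | One codeword per index, no bins |
| Auxiliary rates | Four, removed by Fourier-Motzkin elimination | None |
| Error analysis | Strong typicality, covering lemma twice, packing lemma twice | Jensen's inequality twice |
| Converse | Five chains of inequalities | One chain, three substitutions |

The saving in the achievability proof comes from the way the message is attached to the codewords. Applying the tools of [6], [7] to the binned code of [1] would change its error analysis, but would leave the split message and the auxiliary rates in place. Here the two link indices are chosen in one draw, so no division of the rate between the links is ever specified. Nor is a soft-covering lemma required, since the normalizing constant of the likelihood encoder is absorbed into the affine expression (10).

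*Remark 2:* Conditions (45) and (47) of [1] require $I(X_1;S)<C_1$ strictly, so equality in (4), and in particular $C_1=0$, calls for an additional argument there. Appendix B covers these cases by leaving a small fraction of the MAC uses idle. □

## IV. CONCLUSIONS

We have given a self-contained proof of the capacity of the SD-DBDC with non-causal CSIT and CSIR. Beyond basic properties of entropy, it needs only the inequalities of Jensen and Fano and the weak law of large numbers. It also provides an explicit error bound at every blocklength. The code relies on the destination knowing the state, and so does not address the case without CSIR that was left open in [1].

## APPENDIX A

## PROOF OF PROPOSITION 1

Let $K=K_1K_2$, and let $p$ denote the PMF (3) as well as its marginals and conditionals.

*Codebook generation*: Draw $h_1(m_1)\sim p(x_1)$ independently for each $m_1$. Given $h_1$, draw $h_2(m)\sim p(x_2|h_1(m_1))$ independently for each $m=(m_1,m_2)$. Write $h=(h_1,h_2)$ and $x(m)=(h_1(m_1),h_2(m))$. The codebook $h$ defines the PMF

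$$q(m,s,y)=\frac1K\,p(s,y|x(m)). \tag{7}$$

Note that $q(y|m,s)=p(y|x(m),s)$ is the true channel law, whereas $q(s)$ may differ from $p(s)$.

*Encoding*: Given $h$, draw $f(w,s)\sim q(m|s)$ independently for each pair $(w,s)$. If $q(s)=0$, set $f(w,s)=(1,1)$.

*Decoding*: The destination outputs the smallest $w$ that maximizes the likelihood $\ell_w=p(y|x(f(w,s)),s)$.

*Analysis of probability of error*: We average first over $f$ and then over $h$.

Fix $h$ and a state $s$ with $q(s)>0$. Maximum likelihood decoding is optimal, so it does at least as well as the rule that outputs $w$ with probability $\ell_w/(\ell_1+\dots+\ell_L)$. By symmetry, we may evaluate this rule for $W=1$. Given $f(1,s)=m$ and the output $y$, each of $\ell_2,\dots,\ell_L$ has mean $\sum_{m'}q(m'|s)\,q(y|m',s)=q(y|s)$. Jensen's inequality for $t\mapsto1/t$ therefore gives

$$\Pr[\hat W=W\,|\,h,S=s]\ \ge\ \sum_{m,y}\frac{q(m,y|s)}{1+(L-1)\,q(y|s)/p(y|x(m),s)}. \tag{8}$$

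Here and below, sums run over the terms with a positive numerator. Multiply (8) by $p(s)$, sum over the states with $q(s)>0$, and multiply each numerator and denominator by $q(s)/p(s)$. The result is

$$\Pr[\hat W=W\,|\,h]\ \ge\ \sum_{m,s,y}\frac{q(m,s,y)}{D(m,s,y)}, \tag{9}$$

where

$$D(m,s,y)=\frac{q(s)}{p(s)}+(L-1)\,\frac{q(s,y)}{p(s)\,p(y|x(m),s)}. \tag{10}$$

Once $x(m)$ is given, $D$ is affine in the empirical distribution of the other codewords, so its mean is easy to compute. Condition on $x(m)=x$ and consider $q(s,y)=\frac1K\sum_{m'}p(s,y|x(m'))$. The $K-K_2$ summands with $m_1'\ne m_1$ have mean $p(s,y)$. The $K_2-1$ summands with $m_1'=m_1$ and $m_2'\ne m_2$ have mean $p(s,y|x_1)$. The remaining summand equals $p(s,y|x)$. Hence, for all $(s,y)$,

$$\mathbb E[q(s,y)\,|\,x(m)=x]\ \le\ \Big(1-\frac1{K_1}\Big)p(s,y)+\frac{p(s,y|x_1)}{K_1}+\frac{p(s,y|x)}{K}. \tag{11}$$

Summing (11) over $y$ gives the corresponding bound for $q(s)$. Inserting both bounds in (10), we find, whenever $p(x,s,y)>0$,

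$$\begin{aligned}\mathbb E[D(m,s,y)\,|\,x(m)=x]\ \le\ &1+\frac{2^{\imath(x_1;s)}-1}{K_1}+\frac{2^{\imath(x;s)}}{K}\\&+(L-1)\left(2^{-\imath(x;y|s)}+\frac{2^{\imath(x_1;s)-\imath(x_2;y|x_1,s)}}{K_1}+\frac{2^{\imath(x;s)}}{K}\right)\\ \le\ &1+\Delta(x,s,y).\end{aligned} \tag{12}$$

Finally, average (9) over $h$. By (7) and the fact that $x(m)\sim p(x)$,

$$\Pr[\hat W=W]\ \ge\ \frac1K\sum_m\sum_{x,s,y}p(x,s,y)\,\mathbb E\left[\frac1{D(m,s,y)}\,\Big|\,x(m)=x\right]\ \ge\ \sum_{x,s,y}\frac{p(x,s,y)}{1+\Delta(x,s,y)}, \tag{13}$$

where the last step uses Jensen's inequality and (12). Some realization of $(h,f)$ performs at least as well as this average, and it defines a deterministic code satisfying (5). ∎

## APPENDIX B

## PROOF OF THEOREM 1

The PMFs satisfying (3) and (4) form a nonempty compact set, on which the entries of (2) are continuous and nonnegative. The maximum therefore exists and is nonnegative. Rate zero is trivially achievable.

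**Achievability**: Fix a PMF satisfying (3) and (4), and let $R>0$ be smaller than all three entries of (2). The numbers

$$\begin{gathered}R+\lambda I(X;S)-C_1-C_2,\\ R+\lambda I(X_1;S)-\lambda I(X_2;Y|X_1,S)-C_1,\\ R-\lambda I(X;Y|S)\end{gathered} \tag{14}$$

are negative at $\lambda=1$, so we can fix $\lambda\in(0,1)$ for which they are still negative.

Regard the first $k=\lceil\lambda n\rceil$ uses of the MAC as one use of a product channel. Apply Proposition 1 to it, with the $k$-fold product of the chosen PMF and the sizes (1). In the other $n-k$ uses, the relays send fixed symbols and the destination ignores the output.

Each information density in (6) is now a sum of $k$ bounded i.i.d. terms. By the weak law of large numbers, the logarithms of the last three terms of (6), divided by $n$, converge in probability to the negative numbers (14). These three terms thus tend to zero in probability.

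If $I(X_1;S)=0$, the first term of (6) is identically zero. Otherwise, (4) gives $0<\lambda I(X_1;S)<C_1$, so both $2^{\imath(X_1^k;S^k)}/K_1$ and $1/K_1$ tend to zero in probability.

In either case $\Delta\to0$ in probability. Since $1+\Delta>0$, (5) implies that, for every $\epsilon>0$,

$$1-P_e\ \ge\ \frac{\Pr[\Delta\le\epsilon]}{1+\epsilon}\ \longrightarrow\ \frac1{1+\epsilon}. \tag{15}$$

Hence $P_e\to0$, and $R$ is achievable.

**Converse**: Take a code with the sizes (1). Let $Q$ be uniform on $[1:n]$ and independent of everything else, and set $(S,X_1,X_2,Y)=(S_Q,X_{1,Q},X_{2,Q},Y_Q)$. The PMF of this tuple has the form (3). Let $(T,V,c)$ be any one of

$$(\text{constant},\ \text{constant},\ 0),\qquad (M_1,\ X_1,\ C_1),\qquad (M,\ X,\ C_1+C_2), \tag{16}$$

and let $V_i$ be the time-$i$ version of $V$. In each case $V_i$ is a function of $T$, and $H(T)\le nc+2$. Subadditivity of entropy and the fact that conditioning reduces entropy give

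$$\begin{aligned}H(S^n|T)&\le\sum_iH(S_i|V_i)\le nH(S|V),\\ H(Y^n|T,S^n)&\le\sum_iH(Y_i|V_i,S_i)\le nH(Y|V,S).\end{aligned} \tag{17}$$

Since the state is i.i.d., the first line of (17) yields

$$0\ \le\ H(T|S^n)=H(T)-nH(S)+H(S^n|T)\ \le\ n\big(c-I(V;S)\big)+2. \tag{18}$$

Both $T$ and $X^n$ are functions of $(W,S^n)$, and the channel is memoryless, so $H(Y^n|W,T,S^n)=nH(Y|X,S)$. Therefore

$$\begin{aligned}(1-P_e)\,nR-1&\le I(W;Y^n|S^n)\\&\le H(T|S^n)+I(W;Y^n|T,S^n)\\&\le n\big(c-I(V;S)+I(X;Y|V,S)\big)+2.\end{aligned} \tag{19}$$

The first step is Fano's inequality together with the independence of $W$ and $S^n$. The second is the chain rule for $I(T,W;Y^n|S^n)$. The third uses (18) and the second line of (17).

Now let $R$ be achievable, and pass to a subsequence of codes with $P_e\to0$ along which the PMF of $(S,X_1,X_2,Y)$ converges. The limit has the form (3). Dividing (18) and (19) by $n$ and using continuity, we see that it satisfies

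$$I(V;S)\le c\qquad\text{and}\qquad R\le c-I(V;S)+I(X;Y|V,S) \tag{20}$$

for all three choices in (16). These are the constraints (4) and the three bounds in (2). ∎
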